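\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\airr}{\operatorname{a.irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Cuspidal fibres and quartic points on the modular curves $X_0(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of the curves $X_0(N)$ with infinitely many quartic points. The main step is to show that a morphism of degree at most $4$ from $X_0(N)$ to a positive rank elliptic curve of conductor less than $N$ has a fibre consisting of four cusps, and that this forces it to be an Atkin--Lehner quotient map.
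\end{abstract}

\maketitle

\section{Introduction}

By a curve over a number field $k$ we mean one that is smooth, projective and geometrically integral. Faltings' theorem says that the only curves with infinitely many $k$-rational points are $\PP^1$ and the elliptic curves of positive rank. Two invariants govern the corresponding question for points of higher degree.

\begin{definition}
For a curve $C$ over $k$, we write $\airr_k C$ for the least $d$ such that the set of degree $d$ points of $C$ is infinite. We write $\gon_k C$ for the least degree of a nonconstant function in $k(C)$.
\end{definition}

A morphism of degree $d$ to $\PP^1$ or to a positive rank elliptic curve gives $\airr_k C\leq d$. The converse was studied by Harris and Silverman \cite{HS}, Abramovich and Harris \cite{AH}, and Debarre and Fahlaoui \cite{DF}, who showed that it fails in general. We need the following special case of the results of Kadets and Vogt.

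\begin{thm}[{\cite[Theorems 1.2 and 1.3]{KV}}]\label{thm:KV}
Let $C$ be a curve over $k$ and let $d=\airr_k C$.
\begin{enumerate}[(1)]
\item If $d=2$, then $C$ has a degree $2$ morphism over $k$ to $\PP^1$ or to a positive rank elliptic curve.
\item If $d\leq4$ and $g(C)\geq8$, then there is a morphism of curves $C\to Y$ over $k$ of some degree $e\geq2$ with $d=e\cdot\airr_k Y$.
\end{enumerate}
\end{thm}

From now on $k=\Q$ and $C=X_0(N)$. The levels with infinitely many quadratic points were found by Bars \cite{Bars}, and those with infinitely many cubic points by Jeon \cite{Jeon}. The quartic case was settled independently by Hwang and Jeon \cite{HJ} and by Derickx and Orli\'c \cite{DO}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
The set of points of degree $4$ over $\Q$ on $X_0(N)$ is infinite exactly when $N$ belongs to
\begin{align*}
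S=\{&1\text{--}75,\ 77\text{--}83,\ 85\text{--}89,\ 91,\ 92,\ 94\text{--}96,\ 98\text{--}101,\ 103,\ 104,\ 107,\ 111,\\
&118,\ 119,\ 121,\ 123,\ 125,\ 128,\ 131,\ 141\text{--}143,\ 145,\ 155,\ 159,\ 167,\ 191\}.
\end{align*}
\end{thm}

Like \cite{DO}, we start from Theorem \ref{thm:KV} and from the earlier work on gonality by Ogg \cite{Ogg}, Hasegawa and Shimura \cite{HaSh}, Jeon and Park \cite{JP}, and Najman and Orli\'c \cite{NO}. Put
$$S_0=\{82,86,99,118,123,128,141,145,155,159\}.$$

\begin{thm}[\cite{Ogg,HaSh,JP,NO}]\label{thm:gon}
We have $\gon_\Q X_0(N)\leq4$ if and only if $N\in S\setminus S_0$. The $\Q$-gonality is $3$ if and only if $N\in\{34,43,45,54,64,81\}$.
\end{thm}

What remains is to find the morphisms of degree at most $4$ from $X_0(N)$ to an elliptic curve $E$ of positive rank. If $E$ has conductor $N$, then once $N$ is bounded they can be read from a table of modular degrees. The difficulty lies with the curves $E$ of smaller conductor, which occur more than once in $J_0(N)$. It is contained in the following statement.

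\begin{thm}\label{thm:elliptic}
Let $E/\Q$ be an elliptic curve of positive rank and conductor $M$. If there is a nonconstant morphism $X_0(N)\to E$ over $\Q$ of degree at most $4$, then either $N=M<408$ or $N\in\{74,86,111,159\}$.
\end{thm}

Derickx and Orli\'c regard the degree as a quadratic form on $\operatorname{Hom}_\Q(J_0(N),E)$. They express its values on degeneracy maps through Hecke operators, and they verify by computer that these maps give an integral basis for all $N<408$. After discarding a list of levels, they enumerate the short vectors for $29$ pairs $(N,E)$. Jeon and Kwon \cite{JK} have since proved the basis property at all levels when the relevant Manin constant is $1$, and Derickx, Jeon, Kwon and Orli\'c \cite{DJKO} have turned the method into an algorithm for every degree. The proof in \cite{HJ} is described in \cite{DO} as using different methods; our comparison is with \cite{DO,JK,DJKO}.

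We determine neither the lattice nor its quadratic form. Instead we look at a single fibre. For even $N$, the vanishing of $L(E,1)$ puts the four cusps $\infty$, $0$, $1/2$, $-2/N$ in one fibre of \emph{every} morphism $X_0(N)\to E$. In degree $4$ they fill that fibre, and the inequality $t+t^{-1}\geq2$ shows that the fibre determines the morphism up to sign. The morphism therefore inherits the symmetries of $X_0(N)$. For odd $N>M$ the same idea works with the rational cusps, once Ogg's inequality has bounded $M$.

This argument needs no new machine computation, and it treats all curves in an isogeny class at once. Its numerical inputs are entries of Cremona's tables and the known lists of Atkin--Lehner quotients of genus at most $1$. They are stated in Propositions \ref{prop:tables} and \ref{prop:genus}.

Several ingredients are borrowed. The relation between the periods at $0$ and $1/2$ is a standard identity for modular symbols \cite{Manin}. Mazur and Swinnerton-Dyer \cite{MSD} studied modular parametrizations along the imaginary axis. Calegari and Emerton \cite{CE} and Yazdani \cite{Yazdani} used cusps and Atkin--Lehner involutions to constrain modular degrees. The inner product in Lemma \ref{lem:rigid} is the analytic form of the degree pairing of \cite{DO}. As far as we know, the use of a cuspidal fibre to determine the morphism is new.

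Section \ref{sec:cusps} contains three lemmas on fibres, and Section \ref{sec:elliptic} proves Theorem \ref{thm:elliptic}. Sections \ref{sec:infinite} and \ref{sec:finite} deduce the two directions of Theorem \ref{thm:main}, along the same lines as \cite{DO}.

\section{Cuspidal fibres}\label{sec:cusps}

\subsection{Notation and definitions}

We write $\omega(N)$ for the number of primes dividing $N$ and $\psi(N)=N\prod_{p\mid N}(1+1/p)$ for the index of $\Gamma_0(N)$. The Atkin--Lehner involutions $w_Q$, where $Q\mid N$ and $\gcd(Q,N/Q)=1$, are defined over $\Q$ and form an abelian group of order $2^{\omega(N)}$. The cusps $w_Q(\infty)$ are rational and distinct. The quotient of $X_0(N)$ by this group is $X_0^*(N)$, and the quotient by $w_N$ is $X_0^+(N)$. If $x,y$ are integers with $Qx^2+1=yN/Q$, then $w_Q$ is represented by
\begin{equation}\label{eq:matrix}
\begin{pmatrix}Qx&-y\\ N&-Qx\end{pmatrix}.
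\end{equation}
This matrix has determinant $Q$ and trace $0$, so it has a fixed point in the upper half-plane $\HH$.

In Sections \ref{sec:cusps} and \ref{sec:elliptic}, $E/\Q$ is an elliptic curve of positive rank with origin $O$, conductor $M$ and newform $\varphi=\sum a_nq^n$. By Kolyvagin's theorem \cite{Kolyvagin}, an elliptic curve over $\Q$ of positive rank has $L(E,1)=0$; see also Remark \ref{rem:kolyvagin}. We fix a nonzero invariant differential $\eta$ on $E$ over $\Q$ and use it to identify $E(\C)$ with $\C/\Lambda$.

\begin{definition}
A morphism $f:X_0(N)\to E$ is \emph{normalized} if it is nonconstant, defined over $\Q$, and satisfies $f(\infty)=O$. Its \emph{integral} is the function
$$F:\HH\cup\PP^1(\Q)\to\C,\qquad F(\tau)=\int_{\infty}^{\tau}f^*\eta.$$
\end{definition}

Thus $f(\tau)=F(\tau)\bmod\Lambda$. Every nonconstant morphism over $\Q$ becomes normalized after a translation. Suppose that a matrix $\gamma$ induces an automorphism $u$ of $X_0(N)$ over $\Q$ and that $F(\gamma\infty)=0$. Then $f\circ u$ is normalized, and its integral is $F\circ\gamma$.

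\subsection{Cusps above the origin}

Consider the following three geodesics in $\HH$: the line $\re\tau=0$, the line $\re\tau=1/2$, and the image of the second line under $\tau\mapsto-1/(N\tau)$. With their endpoints they form a path $\mathcal P$, which runs through the cusps
$$1/2,\quad\infty,\quad0,\quad-2/N$$
in this order.

\begin{lem}\label{lem:cusps}
The integral $F$ of a normalized morphism $f$ is real on $\mathcal P$ and vanishes at $1/2$, $\infty$, $0$ and $-2/N$.
\end{lem}

\begin{proof}
Let $\Phi(\tau)=2\pi i\int_\infty^\tau\varphi(z)\,dz=\sum a_nq^n/n$. By the decomposition of $J_0(N)$ according to newforms, we have $M\mid N$ and
\begin{equation}\label{eq:old}
F(\tau)=\sum_{d\mid N/M}c_d\,\Phi(d\tau)\qquad\text{with }c_d\in\Q.
\end{equation}
Since $\varphi$ is an eigenform for the Hecke operator at $2$,
$$\Phi\Big(\frac\tau2\Big)+\Phi\Big(\frac{\tau+1}2\Big)+\epsilon\,\Phi(2\tau)=a_2\Phi(\tau),$$
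where $\epsilon=1$ for odd $M$ and $\epsilon=0$ for even $M$. Now $\Phi(0)=L(E,1)=0$, so taking $\tau=0$ gives $\Phi(1/2)=0$. As $\Phi$ has period $1$, it vanishes on $\frac12\Z$. Hence $F(0)=F(1/2)=0$. Moreover, $F$ is real on the two vertical lines because $q$ is real there.

It follows that $f\circ w_N$ is normalized, with integral $F(-1/(N\tau))$. Applying what we have proved to $f\circ w_N$ shows that $F$ is real on the third geodesic and that $F(-2/N)=0$.
\end{proof}

\begin{lem}\label{lem:sign}
Let $f,g$ be normalized morphisms with integrals $F,G$. Suppose that $f^*(O)=g^*(O)$ and that this divisor is a sum of distinct cusps. Then $G/F$ extends to a continuous real function of constant sign on $\mathcal P$, whose values at the cusps of $\mathcal P$ are those of $g^*\eta/f^*\eta$.
\end{lem}

\begin{proof}
Only cusps map to $O$, so $F$ and $G$ have no zeros in $\HH$. At each cusp of $\mathcal P$ they both vanish by Lemma \ref{lem:cusps}. They vanish to first order in the local parameter, because the fibre is reduced. So $G/F$ tends there to the finite nonzero value of $dG/dF=g^*\eta/f^*\eta$. The extended function is real, continuous and nowhere zero on the connected set $\mathcal P$.
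\end{proof}

\subsection{Morphisms with a common fibre}

\begin{lem}\label{lem:rigid}
Let $C$ be a compact Riemann surface and let $f,g:C\to E(\C)$ be nonconstant holomorphic maps with $f^*(O)=g^*(O)=P_1+\dots+P_d$, where the $P_j$ are distinct. If all the numbers $t_j=(g^*\eta/f^*\eta)(P_j)$ are real and positive, then $f=g$.
\end{lem}

\begin{proof}
The trace $\Tr_f(g^*\eta)$ is a holomorphic differential on $E$, hence a constant multiple of $\eta$. Evaluating at $O$ shows that the constant is $\sum t_j$. On the holomorphic differentials of $C$, consider the positive definite hermitian product
$$\langle\alpha,\beta\rangle=\int_C\alpha\wedge\bar\beta\Big/\int_E\eta\wedge\bar\eta.$$
Since $\int_C\alpha\wedge\overline{f^*\eta}=\int_E\Tr_f(\alpha)\wedge\bar\eta$, we get $\langle g^*\eta,f^*\eta\rangle=\sum t_j$. In the same way, $\langle f^*\eta,g^*\eta\rangle=\sum t_j^{-1}$ and $\|f^*\eta\|^2=\|g^*\eta\|^2=d$. Therefore
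$$\|f^*\eta-g^*\eta\|^2=\sum_{j=1}^d\big(2-t_j-t_j^{-1}\big)\leq0.$$
So $f-g$ is constant, and its value at $P_1$ is $O$.
\end{proof}

\section{Tetraelliptic modular curves}\label{sec:elliptic}

We first record the published data that we use. The first proposition is read from the tables of elliptic curves \cite{Cremona,LMFDB}.

\begin{prop}\label{prop:tables}
Let $E/\Q$ have positive rank and conductor $M$.
\begin{enumerate}[(a)]
\item If $M\leq119$, then $M$ is one of
$$37,43,53,57,58,61,65,77,79,82,83,88,89,91,92,99,101,102,106,112,117,118.$$
\item If $M\in\{37,43,53,57,61,77,79,83,89,101\}$, then $E(\Q)$ is torsion-free and $\varphi$ is fixed by all Atkin--Lehner involutions of level $M$. If $M=65$, then $a_2=-1$.
\item The conductors below $408$ of positive rank strong Weil curves of modular degree at most $4$ are
\begin{align*}
&37,43,53,61,65,79,83,89,101,131&&\text{(degree $2$)},\\
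&57,58,77,82,91,99,118,121,123,128,141,142,143,145,155&&\text{(degree $4$)}.
\end{align*}
\end{enumerate}
\end{prop}

The second comes from the genus formula. For (a) see \cite[Proposition 4.5]{AAB}. Part (b) is due to Gonz\'alez and Lario \cite{GL}. Their lists are reproduced, with the omitted level $141$ restored, in \cite[Appendix]{BG} and \cite[Theorem 3.2]{BKS}.

\begin{prop}\label{prop:genus}
\leavevmode
\begin{enumerate}[(a)]
\item For even $n\geq20$, the curve $X_0^+(n)$ has genus $0$ only if $n\in\{20,24,26,32,36,50\}$. It has genus $1$ for $n\in\{34,43,45,54,64,81\}$.
\item Let $N\geq74$ with $4\nmid N$ and $\omega(N)\geq2$. Then $X_0^*(N)$ has genus $0$ exactly for $N\in\{78,87,94,95,105,110,119\}$, and genus $1$ exactly for
\begin{align*}
N\in\{&\mathbf{74},75,77,82,\mathbf{86},90,91,98,99,102,\mathbf{111},\mathbf{114},118,123,126,\mathbf{130},138,\\
&141,142,143,145,150,155,\mathbf{159},\mathbf{174},\mathbf{182},190,\mathbf{195},210,\mathbf{222},\mathbf{231},238\}.
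\end{align*}
\end{enumerate}
\end{prop}

In (b), the levels in bold are those with a proper divisor in the list of Proposition \ref{prop:tables}(a).

\begin{prop}\label{prop:even}
Let $N$ be even and let $f:X_0(N)\to E$ be normalized of degree at most $4$.
\begin{enumerate}[(a)]
\item If $4\nmid N$, then $f$ induces an isomorphism $X_0(N)/\langle w_{N/2},w_N\rangle\cong E$.
\item If $N=4n$, then $n$ is even and $X_0^+(n)$ has genus $0$.
\end{enumerate}
\end{prop}

\begin{proof}
As $X_0(N)$ has positive genus, $N>4$. The cusps $0$, $1/2$, $-2/N$ and $\infty\sim1/N$ have as denominators the distinct divisors $1$, $2$, $N/2$, $N$ of $N$, so they are distinct on $X_0(N)$. By Lemma \ref{lem:cusps}, $f$ has degree $4$ and $f^*(O)$ is the sum of these four cusps.

The same is true of any normalized $g$ of degree at most $4$. By Lemma \ref{lem:sign}, the four values of $g^*\eta/f^*\eta$ on this fibre are real and have the same sign. Lemma \ref{lem:rigid}, applied to $g$ or to $-g$, gives
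\begin{equation}\label{eq:unique}
g=\pm f.
\end{equation}

(a) Let $\gamma$ be the matrix \eqref{eq:matrix} with $(Q,x)=(N,0)$ or $(N/2,1)$. Then $\gamma\infty$ is $0$ or $1/2$, so $f\circ w_Q$ is normalized and $F\circ\gamma=\pm F$ by \eqref{eq:unique}. The sign is $+$, because $\gamma$ has a fixed point in $\HH$ and $F$ has no zero in $\HH$. Hence $f$ factors through the quotient map by $\langle w_{N/2},w_N\rangle$, which also has degree $4$.

(b) The map $X_0(4n)\to X_0(2n)$, $\tau\mapsto2\tau$, is a double cover over $\Q$. Its involution $\tau\mapsto\tau+1/2$ is therefore defined over $\Q$. By \eqref{eq:unique}, this involution and $w_N$ both preserve $f$ up to sign. So they preserve the function $x\circ f$ of degree $8$, where $x$ is a Weierstrass $x$-coordinate on $E$.

It follows that $h(\tau)=x(f(\tau/2))$ is invariant under the matrices of $\Gamma_0(2n)$ with even upper right entry, under $\tau\mapsto\tau+1$, and under $\tau\mapsto-1/(n\tau)$. The first two generate $\Gamma_0(2n)$. The last two give the matrix $\left(\begin{smallmatrix}1&0\\ n&1\end{smallmatrix}\right)$, which together with $\Gamma_0(2n)$ generates $\Gamma_0(n)$, since the index is $2$ or $3$. Thus $x\circ f$ factors through the map $X_0(4n)\to X_0^+(n)$, $\tau\mapsto2\tau$. This map has degree $2\psi(4n)/\psi(n)$, which is $12$ for odd $n$ and $8$ for even $n$. So $n$ is even and $h$ has degree $1$ on $X_0^+(n)$.
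\end{proof}

\begin{prop}\label{prop:odd}
Let $N$ be odd and let $f:X_0(N)\to E$ be normalized of degree at most $4$. Then $N<408$. If moreover $M<N$, then $\omega(N)=2$ and $f$ induces an isomorphism $X_0^*(N)\cong E$.
\end{prop}

\begin{proof}
Both curves have good reduction at $2$, and $f$ reduces to a morphism of the same degree. Ogg's lower bound for the number of points (\cite{Ogg}, \cite[Lemma 3.1]{HaSh}) is the first inequality in
\begin{equation}\label{eq:ogg}
\frac{\psi(N)}{12}+2^{\omega(N)}\leq\#X_0(N)(\F_4)\leq4\cdot\#E(\F_4)=4(9-a_2^2).
\end{equation}
Hence $N<\psi(N)\leq408$.

Suppose that $M<N$. Either $N\geq5M$, or $N=3M$ and $\psi(N)\geq4N/3$. In both cases $\psi(N)\geq4M$, so $M\leq102$. If $M\in\{65,91,99\}$, then $N\in\{195,273,297,325\}$. The last three levels have $\psi(N)>408$, and for $N=195$ the inequality \eqref{eq:ogg} reads $36\leq32$. So $M$ is one of the ten squarefree conductors in the first sentence of Proposition \ref{prop:tables}(b).

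The odd number $N/M$ is at most $11$, so it is a power of a prime $p\leq11$. Each of the ten conductors has a prime factor $\ell\neq p$. In particular $\omega(N)\geq2$. By the Manin--Drinfeld theorem \cite{Manin,Drinfeld}, differences of cusps are torsion in $J_0(N)$. As $E(\Q)$ is torsion-free, all $2^{\omega(N)}$ cusps $w_Q(\infty)$ map to $O$. Therefore $\omega(N)=2$, $\deg f=4$, and
$$f^*(O)=(\infty)+(0)+(w_\ell\infty)+(w_\ell0).$$

Since $\ell\nmid N/M$, the involution $w_\ell$ commutes with the maps $X_0(N)\to X_0(M)$, $\tau\mapsto d\tau$, for $d\mid N/M$. It fixes $\varphi$, so it fixes $f^*\eta$ by \eqref{eq:old}. As $f(w_\ell\infty)=O$, we get $f\circ w_\ell=f$.

Now $g=f\circ w_N$ is normalized and has the same fibre above $O$ as $f$. The ratio $F(-1/(N\tau))/F(\tau)$ equals $1$ at $\tau=i/\sqrt N$. By Lemma \ref{lem:sign}, the function $g^*\eta/f^*\eta$ is positive at $\infty$ and $0$. It is invariant under $w_\ell$, so it is positive on the whole fibre. Lemma \ref{lem:rigid} gives $f\circ w_N=f$. Hence $f$ factors through the degree $4$ map $X_0(N)\to X_0^*(N)$.
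\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
We may assume that the morphism is normalized. For odd $N$ we have $N<408$ by Proposition \ref{prop:odd}. For even $N$ we have $N\leq238$ by Propositions \ref{prop:even} and \ref{prop:genus}. It remains to treat the case $M<N$, in which $N\geq2M\geq74$.

If $4\mid N$, then $N\in\{80,96,104,128,144,200\}$ by Propositions \ref{prop:even}(b) and \ref{prop:genus}(a). None of these has a proper divisor in the list of Proposition \ref{prop:tables}(a).

So $4\nmid N$. By Propositions \ref{prop:even}(a) and \ref{prop:odd}, $E$ is the quotient of $X_0(N)$ by an Atkin--Lehner subgroup of order $4$. Then $X_0^*(N)$ has genus at most $1$, and $N$ is one of the bold levels in Proposition \ref{prop:genus}(b). The odd levels $195$ and $231$ are excluded because they have $\omega(N)=3$. The only other bold levels, apart from $74$, $86$, $111$ and $159$, are the five in the following table.
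$$\begin{array}{|c|ccccc|}
\hline
N&114&130&174&182&222\\
\hline
Q&38&26&29&26&74\\
x&1&2&1&2&1\\
\hline
\end{array}$$
In each column $N/Q$ divides $Qx^2+1$, so $w_Q$ has a fixed point by \eqref{eq:matrix}. Since $w_Q\notin\langle w_{N/2},w_N\rangle$, it induces a nontrivial involution of $E$ with a fixed point. The quotient of $E$ by this involution has genus $0$ and covers the genus $1$ curve $X_0^*(N)$, which is impossible.
\end{proof}

\begin{ex}
The levels $122$, $129$ and $148$ are worked out with quadratic forms in \cite{DO}. Here the first two are excluded because $X_0^*(122)$ and $X_0^*(129)$ have genus greater than $1$, and the third because $148/4$ is odd.
\end{ex}

\begin{remark}\label{rem:kolyvagin}
Kolyvagin's theorem is only a convenience. In Theorem \ref{thm:elliptic} the curve $X_0(N)$ has gonality at most $8$, so Abramovich's bound $\gon_\C X_0(N)\geq7N/800$ \cite{Abramovich} gives $M\leq N\leq914$. In this range the vanishing of $L(E,1)$ for curves of positive rank is recorded in \cite{Cremona}.
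\end{remark}

\section{Levels with infinitely many quartic points}\label{sec:infinite}

\begin{prop}\label{prop:line}
For $N\in S\setminus S_0$, there are infinitely many quartic points on $X_0(N)$.
\end{prop}

\begin{proof}
By Hilbert's irreducibility theorem, it is enough to find a function of degree $4$ over $\Q$. We use Theorem \ref{thm:gon}. If the $\Q$-gonality is $1$, $2$ or $4$, take a power of a function of least degree. If it is $3$, then $X_0^+(N)$ is an elliptic curve by Proposition \ref{prop:genus}(a), and we pull back its $x$-coordinate.
\end{proof}

\begin{prop}\label{prop:ten}
For $N\in S_0$, there are infinitely many quartic points on $X_0(N)$.
\end{prop}

\begin{proof}
We first find a morphism of degree $4$ to a positive rank elliptic curve. For $N\neq86,159$ it is given by Proposition \ref{prop:tables}(c). Otherwise $N=pM$ with $(p,M)=(2,43)$ or $(3,53)$. Let $\pi:X_0(M)\to E$ be a normalized morphism to the positive rank curve of conductor $M$. By Proposition \ref{prop:tables}(b) and Lemma \ref{lem:cusps}, $\pi\circ w_M=\pi$. The nonconstant morphism $\tau\mapsto\pi(\tau)+\pi(p\tau)$ on $X_0(N)$ is then invariant under $w_M$, and also under $w_p$, which exchanges the two terms. It descends to $X_0^*(N)$, which is an elliptic curve by Proposition \ref{prop:genus}(b). So $X_0^*(N)$ is isogenous to $E$, and we take the quotient map $X_0(N)\to X_0^*(N)$.

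Since $\gon_\Q X_0(N)>4$, Faltings' theorem and Theorem \ref{thm:KV}(1) show that $X_0(N)$ has only finitely many points of degree at most $2$. A fibre of our morphism above a rational point either is a quartic point or contains a point of degree at most $2$. Hence infinitely many of these fibres are quartic points.
\end{proof}

\section{Levels with finitely many quartic points}\label{sec:finite}

By the genus formula, $N=97$ is the only level outside $S$ for which $X_0(N)$ has genus at most $7$. As in \cite{DO}, we treat it using the fact that $X_0(97)$ has genus $7$ and the $\Q$-simple factors of $J_0(97)$ have dimensions $3$ and $4$ \cite{LMFDB}. The dimension count below is that of \cite[Lemma 1]{AH}.

\begin{prop}\label{prop:97}
The set of quartic points on $X_0(97)$ is finite.
\end{prop}

\begin{proof}
Suppose not. As $\gon_\Q X_0(97)>4$, distinct quartic points are linearly inequivalent. So the variety $W_4\subset\operatorname{Pic}^4X_0(97)$ of effective classes has infinitely many rational points. By Faltings' theorem on subvarieties of abelian varieties \cite{Faltings}, these points lie on finitely many translates, contained in $W_4$, of abelian subvarieties defined over $\Q$. Hence $[D]+A\subset W_4$ for some quartic point $D$ and some nonzero abelian subvariety $A\subset J_0(97)$ over $\Q$. We have $\dim A\geq3$.

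For every $a\in A$, both $[D]+a$ and $[D]-a$ are effective. The pairs of effective divisors of degree $4$ whose sum lies in $|2D|$ therefore form a variety of dimension at least $3$. The sum map has finite fibres, so $h^0(2D)\geq4$. If $K$ is a canonical divisor over $\Q$, then $K-2D$ has degree $4$, and Riemann--Roch gives $h^0(K-2D)=h^0(2D)-2\geq2$. This contradicts $\gon_\Q X_0(97)>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:line} and \ref{prop:ten} cover the levels in $S$. Suppose that $N\notin S$ and that $X_0(N)$ has infinitely many quartic points, so that $d=\airr_\Q X_0(N)\leq4$. By Proposition \ref{prop:97}, the genus is at least $8$. Theorem \ref{thm:KV}(2) gives a morphism $X_0(N)\to Y$ of degree $e\geq2$ with $\airr_\Q Y=d/e\leq2$. By Faltings' theorem or Theorem \ref{thm:KV}(1), $Y$ has a morphism of degree $d/e$ to $\PP^1$ or to a positive rank elliptic curve. The composite has degree $d\leq4$.

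The target cannot be $\PP^1$, by Theorem \ref{thm:gon}. So it is an elliptic curve $E$ of positive rank. Since $74$, $86$, $111$ and $159$ lie in $S$, Theorem \ref{thm:elliptic} shows that $E$ has conductor $N<408$. After a translation, the morphism then factors through the parametrization of the strong Weil curve isogenous to $E$, whose modular degree is therefore at most $4$. All the conductors in Proposition \ref{prop:tables}(c) belong to $S$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramovich} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), 1005--1011.

\bibitem{AH} D.~Abramovich and J.~Harris, \emph{Abelian varieties and curves in $W_d(C)$}, Compositio Math. 78 (1991), 227--238.

\bibitem{AAB} N.~Ad\v{z}aga, V.~Arul, L.~Beneish, M.~Chen, S.~Chidambaram, T.~Keller and B.~Wen, \emph{Quadratic Chabauty for Atkin--Lehner quotients of modular curves of prime level and genus 4, 5, 6}, Acta Arith. 208 (2023); arXiv:2105.04811.

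\bibitem{Bars} F.~Bars, \emph{Bielliptic modular curves}, J. Number Theory 76 (1999), 154--165.

\bibitem{BG} F.~Bars and J.~Gonz\'alez, \emph{Bielliptic modular curves $X_0^*(N)$ with square-free levels}, Math. Comp. 88 (2019); arXiv:1812.11746.

\bibitem{BKS} F.~Bars, M.~Kamel and A.~Schweizer, \emph{Bielliptic quotient modular curves of $X_0(N)$}, Math. Comp. 92 (2023); arXiv:2208.10957.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{Elliptic curves of odd modular degree}, Israel J. Math. 169 (2009), 417--444.

\bibitem{Cremona} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DF} O.~Debarre and R.~Fahlaoui, \emph{Abelian varieties in $W_d^r(C)$ and points of bounded degree on algebraic curves}, Compositio Math. 88 (1993), 235--249.

\bibitem{DJKO} M.~Derickx, D.~Jeon, Y.~Kwon and P.~Orli\'c, \emph{$D$-elliptic modular curves $X_0(N)$}, arXiv:2609.24363.

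\bibitem{DO} M.~Derickx and P.~Orli\'c, \emph{Modular curves $X_0(N)$ with infinitely many quartic points}, Res. Number Theory 10 (2024); arXiv:2308.11694.

\bibitem{Drinfeld} V.~G. Drinfeld, \emph{Two theorems on modular curves}, Funct. Anal. Appl. 7 (1973), 155--156.

\bibitem{Faltings} G.~Faltings, \emph{The general case of S.~Lang's conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem{GL} J.~Gonz\'alez and J.-C. Lario, \emph{Rational and elliptic parametrizations of $\Q$-curves}, J. Number Theory 72 (1998), 13--31.

\bibitem{HS} J.~Harris and J.~H. Silverman, \emph{Bielliptic curves and symmetric products}, Proc. Amer. Math. Soc. 112 (1991), 347--356.

\bibitem{HaSh} Y.~Hasegawa and M.~Shimura, \emph{Trigonal modular curves}, Acta Arith. 88 (1999), 129--140.

\bibitem{HJ} W.~Hwang and D.~Jeon, \emph{Modular curves with infinitely many quartic points}, Math. Comp. 93 (2024), 383--395.

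\bibitem{Jeon} D.~Jeon, \emph{Modular curves with infinitely many cubic points}, J. Number Theory 219 (2021), 344--355.

\bibitem{JK} D.~Jeon and Y.~Kwon, \emph{Strong Weil degree divisibility at higher levels}, arXiv:2608.06054.

\bibitem{JP} D.~Jeon and E.~Park, \emph{Tetragonal modular curves}, Acta Arith. 120 (2005), 307--312.

\bibitem{KV} B.~Kadets and I.~Vogt, \emph{Subspace configurations and low degree points on curves}, Adv. Math. 460 (2025); arXiv:2208.01067.

\bibitem{Kolyvagin} V.~A. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990, 435--483.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The L-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem{Manin} Yu.~I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem{MSD} B.~Mazur and P.~Swinnerton-Dyer, \emph{Arithmetic of Weil curves}, Invent. Math. 25 (1974), 1--61.

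\bibitem{NO} F.~Najman and P.~Orli\'c, \emph{Gonality of the modular curve $X_0(N)$}, Math. Comp. 93 (2024); arXiv:2207.11650.

\bibitem{Ogg} A.~P. Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc. Math. France 102 (1974), 449--462.

\bibitem{Yazdani} S.~Yazdani, \emph{Modular abelian varieties of odd modular degree}, Algebra Number Theory 5 (2011); arXiv:0707.0437.

\end{thebibliography}

\end{document}
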